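\documentclass[11pt]{article}

\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\noindent {\it Proof:}\ }{\ \rule{1mm}{2mm}\medskip}

\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\mathbf s}

\begin{document}
\title{On the minimum distance of quasi-cyclic turbo codes:\\
a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boutros and Z\'emor stated that a turbo code with a random
$(n_1,n_2)$-quasi-cyclic interleaver has minimum distance at least
$C\log_3 n_1$ with probability tending to $1$, as soon as the period $n_2$
exceeds a multiple of $\log n_1$. We show that this is false in that
generality: every such code has minimum distance $O(\log n_2)$. We give a
short proof of the corrected bound $C\log_3\min(n_1,n_2^2)$, for the same
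constants $C$. It recovers the original statement whenever
$n_2\geq\sqrt{n_1}$, and in particular for square interleavers.
\end{abstract}

\section{Introduction}

The error floor of a parallel turbo code is governed by its codewords of low
weight. A uniformly random interleaver of size $N$ typically leaves codewords
of bounded weight \cite{KU}, while the best interleavers achieve a minimum
distance $D$ of order $\log N$ \cite{BMS,Breiling,TLZ}. Can this order be
reached by drawing at random from a family of interleavers that are cheap to
store?

Boutros and Z\'emor \cite{BZ}, following a proposal of Tanner \cite{Tanner},
studied this question for quasi-cyclic interleavers of size $N=n_1n_2$ and
period $n_2$. Their main theorem \cite[Theorem 9]{BZ} is the following, where
$\lambda>0$ is a parameter of the constituent code recalled in
Section~\ref{sec:lower}.

\medskip\noindent
{\bf Claim.} {\em Fix $C<\lambda/2$. If $n_2>\frac{2C}{\lambda}\log_3n_1$,
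then the probability that a random quasi-cyclic interleaver gives
$D\geq C\log_3n_1$ tends to $1$ as $n_1\to\infty$.}
\medskip

The Claim cannot be proved at this strength, because it is false. We show that
{\em every} quasi-cyclic interleaver gives $D=O(\log n_2)$
(Theorem~\ref{th:upper}). For $n_2=\lfloor\log_3n_1\rfloor+1$, which the Claim
allows, $D$ is therefore $O(\log\log n_1)$.

Our main result is that the Claim becomes true when $n_1$ is replaced by
$\min(n_1,n_2^2)$ (Theorem~\ref{th:main}). The original conclusion thus holds,
for every $C<\lambda/2$, when $n_2\geq\sqrt{n_1}$. This covers the case
$n_1=n_2$ recommended in \cite{BZ}. By Theorem~\ref{th:upper}, a hypothesis
that $n_2$ grows like some power of $n_1$ is unavoidable.

The proof consists of three short lemmas and a union bound. We treat the two
encoders symmetrically, so that the code is described by a $4$-regular graph
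made of two independent random cycles, and we bound the girth of this graph.
The decomposition into error events, the auxiliary weights and the enumeration
of integer sequences used in \cite{BZ} are no longer needed.

Section~\ref{sec:previous} reviews earlier work and locates the error in
\cite{BZ}. Section~\ref{sec:graph} defines the interleavers and their graph.
Section~\ref{sec:lower} proves the corrected theorem, and
Section~\ref{sec:upper} disproves the Claim.

\section{Previous work on short cycles}\label{sec:previous}

Our proofs are self-contained, but they draw on four lines of work.

\begin{itemize}
\item {\bf Turbo codes and girth.}

The link between low-weight codewords and short cycles is well established.
It underlies the logarithmic upper bounds of Breiling \cite{Breiling} and of
Bazzi, Mahdian and Spielman \cite{BMS}, and Vontobel's construction of
interleavers from graphs of large girth \cite{Vontobel}. For permutation
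polynomial interleavers, Rosnes \cite{Rosnes} obtains upper bounds from cycles
of weight-$2$ inputs that the algebraic structure forces to close.

\item {\bf Random quasi-cyclic interleavers.}

From \cite{BZ} we take the ensemble, the parameter $\lambda$, the extraction
of a cycle from a graph of minimum degree $2$, and the idea that symmetry
saves a factor $n_1$ in a first moment estimate. The error is in Point~3 of
\cite[Lemma 6]{BZ}. There a walk is taken to close up in the row coordinate
with probability $1/n_1$, independently of its closing up in the column
coordinate. When the walk uses the same columns repeatedly, their random
offsets can cancel, and it then closes whatever their values. We know of no
earlier correction or other proof. Statement numbers refer to the arXiv
version of \cite{BZ}, the only one we have consulted.

\item {\bf Inevitable cycles.}

This cancellation is familiar for quasi-cyclic LDPC codes
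\cite{Fossorier,PHNS}, where it arises from subgraphs of the protograph with
more edges than vertices. Friedman, Izsak and Silberman \cite{FIS} study it
under the name of abelian girth. Their analysis is behind case (b) of our
Lemma~\ref{lem:kinds}, and our Lemma~\ref{lem:three} is a variant of their
pigeonhole argument with three walks.

\item {\bf Random permutations.}

Revealing random permutations along a word, and counting the steps that return
to old vertices, is the method of Broder and Shamir \cite{BS}.
\end{itemize}

\section{Quasi-cyclic interleavers and their graph}\label{sec:graph}

Let $N=n_1n_2$ and index the information bits by $\Z_N$. We call {\em columns}
the residue classes modulo $n_2$, and {\em shifts} the translations by
multiples of $n_2$. A permutation of $\Z_N$ is {\em quasi-cyclic} if it
commutes with the shifts. These permutations form a group $Q$. They are exactly
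the maps
$$\pi(in_2+j)=(i+X_j)n_2+\sigma(j),\qquad 0\leq j<n_2,$$
where $\sigma$ permutes $\{0,\ldots,n_2-1\}$ and $X_j\in\Z_{n_1}$. The random
interleaver of \cite{BZ} is a uniform element of $Q$.

Fix a binary recursive systematic convolutional code $C_0$ of rate $1/2$, used
with a tail-biting trellis as in \cite{BZ}. A turbo codeword is a pair of
closed trellis paths of length $N$ with inputs $\s=(s_y)$ and
$\s^\pi=(s_{\pi(y)})$. Its weight counts the information bits once, together
with the check bits of both paths.

It is simpler to give each encoder its own interleaver. Let encoder
$c\in\{1,2\}$ read $\s^{\pi_c}$, where $\pi_1,\pi_2$ are independent and
uniform in $Q$. After renumbering the information bits, this is the code with
interleaver $\pi_1^{-1}\pi_2$, which is uniform in $Q$. The distribution of
$D$ is therefore unchanged.

\begin{definition}
The graph $G$ has vertex set $\Z_N$ and, for each $c\in\{1,2\}$ and
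$y\in\Z_N$, an edge of colour $c$ from $\pi_c(y)$ to $\pi_c(y+1)$. The shifts
are automorphisms of $G$. The quotient $\bar G$, whose vertices are the
columns, is obtained by identifying vertices, and edges, that differ by a
shift.
\end{definition}

For example, if $n_1=2$, $n_2=4$ and $\pi_2$ takes the successive values
$0,6,1,7,4,2,5,3$, then colour $2$ is the cycle through this list in $G$, and
the cycle $0,2,1,3$ in $\bar G$.

Walks and cycles may use edges in either direction, and two parallel edges
form a cycle. In both graphs, each vertex has one incoming and one outgoing
edge of each colour. A walk is thus given by its starting vertex and a word in
$a^{\pm1},b^{\pm1}$, where $a$ and $b$ denote forward steps of colours $1$ and
$2$. The walk is {\em reduced} if no letter is followed by its inverse. Walks
project from $G$ to $\bar G$, and lift back, with the same word. There are
$4\cdot3^{\ell-1}$ reduced words of length $\ell\geq1$, hence fewer than
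$2\cdot3^r$ nonempty ones of length at most $r$.

\section{Minimum distance analysis}\label{sec:lower}

We need two standard properties of the recursive encoder.

\medskip\noindent
{\bf Facts:}
\begin{enumerate}
\item When the input bit is $1$, the states before and after it are not both
zero. When it is $0$, they are both zero or both nonzero.
\item The Hamming weight of a closed trellis path, information and check bits
included, is at least $\lambda$ times the number of nonzero states along it.
\end{enumerate}

Fact~2 is the defining property of the constant $\lambda$ of \cite{BZ}. It is
phrased there with error events: one that runs from time $i$ to time $j$ has
$j-i$ nonzero states. A closed path that avoids the zero state obeys the same
bound, since it can be repeated arbitrarily often inside one error event.

\begin{lemma}\label{lem:cycle}
The graph $G$ has a cycle of length at most $2D/\lambda$.
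\end{lemma}

\begin{proof}
Take a codeword of weight $D$. Mark the edge of colour $c$ from $\pi_c(y)$ to
$\pi_c(y+1)$ if encoder $c$ is in a nonzero state between times $y$ and $y+1$.
Some edge is marked, and by Fact~2 at most $D/\lambda$ edges of each colour
are. By Fact~1, a vertex $x$ with $s_x=1$ meets a marked edge of each colour,
and a vertex with $s_x=0$ meets zero or two of each colour. No vertex meets
exactly one marked edge, so the marked edges contain a cycle.
\end{proof}

Now fix a real number $M$ with $1\leq M\leq n_2/2$. Call a step of a walk in
$G$ {\em fresh} if its edge is not a shift of an edge used earlier in the
walk. Given the word, freshness is known before the step is made, since the
current column and the next letter determine the edge of $\bar G$.

\begin{lemma}\label{lem:fresh}
Fix a starting vertex and a word of length at most $M$. Conditionally on the
preceding steps of the walk, a fresh step ends at any given vertex with
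probability at most $2/N$.
\end{lemma}

\begin{proof}
We count the $\pi_c\in Q$ that produce $k<n_2$ prescribed edges of colour $c$,
no two of which are shifts of each other. If there is any such $\pi_c$, these
edges link the columns into $n_2-k$ chains (possibly single columns), each of
which must be read at consecutive times modulo $n_2$. The chains can be laid
around $\Z_{n_2}$ in $n_2(n_2-k-1)!$ ways. To determine $\pi_c$, it remains to
choose for one vertex of each chain its reading time in $\Z_N$, among $n_1$
values. The count is therefore either $0$ or
$$n_2\,(n_2-k-1)!\;n_1^{\,n_2-k}.$$
Suppose the fresh step has colour $c$. The preceding steps prescribe
$k\leq M-1$ such edges, together with edges of the other colour, which are
independent of $\pi_c$. Specifying the end of the fresh step prescribes one
more. The ratio of the two counts is at most $1/(n_1(n_2-k-1))\leq2/N$.
\end{proof}

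Let $T$ be the set of elements of $\Z_N$ of additive order at most $M$. The
equation $kt=0$ has at most $k$ solutions in $\Z_N$, so $|T|\leq M^2$.

\begin{lemma}\label{lem:kinds}
If $G$ has a cycle of length at most $M$, then it has a reduced walk of one of
the following kinds.
\begin{itemize}
\item[(a)] The length is at most $M$, and the last step is fresh and ends in
$x+T$, where $x$ is the starting vertex.
\item[(b)] The length is at most $M/2$, and two fresh steps end in columns
already visited.
\end{itemize}
\end{lemma}

\begin{proof}
Let $H$ be the image of the cycle in $\bar G$. If the cycle covers some edge
of $H$ only once, go round it so that this edge comes last. This gives (a).

Otherwise $H$ has at most $M/2$ edges. It is connected and has minimum degree
at least $2$. Let $P$ be a longest walk in $H$ with no repeated edge. As $P$
cannot be extended, it contains all edges of $H$ at its end vertices, so every
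vertex of $P$ has degree at least $2$ in $P$. Hence either $P$ has more edges
than vertices, or $P$ is a cycle.

In the first case, at least two steps of $P$ end at vertices already visited,
and a lift of $P$ gives (b). In the second case, every vertex of $P$ can serve
as its end vertex, so $H=P$. The original cycle then winds $k\leq M$ times
round $H$. Its first lap consists of fresh steps and leads from some $x$ to a
shift $x+t$. Every further lap also adds $t$, so $kt=0$, and the first lap
gives (a).
\end{proof}

A union bound over these two kinds of walks now gives the main result.

\begin{theorem}\label{th:main}
Fix $0<C<\lambda/2$ and put $m=\min(n_1,n_2^2)$. With probability tending to
$1$ as $m\to\infty$, the random quasi-cyclic turbo code has minimum distance
$$D\geq C\log_3m.$$
In particular, the Claim holds when $n_2\geq\sqrt{n_1}$.
\end{theorem}

\begin{proof}
Shifting a walk preserves its kind, so only $n_2$ starting vertices need be
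considered. Fix one of them and a reduced word, and apply
Lemma~\ref{lem:fresh}. The walk is of kind (a) with probability at most
$2M^2/N$. For kind (b), there are at most $M^2/8$ choices of the two steps.
Each has at most $n_1M/2$ possible targets, and so succeeds with conditional
probability at most $M/n_2$. Lemmas~\ref{lem:cycle} and~\ref{lem:kinds} give
\begin{align}
\Pr[D\leq\lambda M/2]
&\leq 2n_2\,3^M\cdot\frac{2M^2}{N}
 +2n_2\,3^{M/2}\cdot\frac{M^2}{8}\Bigl(\frac{M}{n_2}\Bigr)^2\nonumber\\
&=\frac{4M^2\,3^M}{n_1}+\frac{M^4\,3^{M/2}}{4n_2}.\label{eq:bound}
\end{align}
Take $M=\theta\log_3m$ with $\theta=2C/\lambda<1$. Then $1\leq M\leq n_2/2$
for large $m$, and \eqref{eq:bound} is at most
$4M^2m^{\theta-1}+M^4m^{(\theta-1)/2}$, which tends to $0$.
\end{proof}

Taking $M=\theta\log_3n_1$ in \eqref{eq:bound} shows slightly more: for a
given $C$, the Claim holds whenever $n_2\geq n_1^\beta$ with a fixed
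$\beta>C/\lambda$.

\section{An upper bound for short periods}\label{sec:upper}

In this section $\pi_1,\pi_2\in Q$ are arbitrary. Choose $p\geq1$ such that
the feedback polynomial of $C_0$ divides $1+z^p$. An input made of two $1$'s
at distance $p$ takes the encoder from the zero state back to the zero state
in $p+1$ steps, so it produces at most $p+1$ nonzero check bits.

Define $G_p$ like $G$, but with edges from $\pi_c(y)$ to $\pi_c(y+p)$. Its
walks are again described by words. The shifts are automorphisms of $G_p$, so
each letter permutes the columns.

\begin{lemma}\label{lem:three}
The graph $G_p$ has a cycle of length at most $6\log_2(4n_2)$.
\end{lemma}

\begin{proof}
Choose the integer $L$ with $2n_2<2^L\leq4n_2$. Among the $2^L$ words of
length $L$ in the letters $a,b$, there are three that lead from vertex $0$ to
the same column. Delete their longest common prefix, moving the starting
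vertex accordingly, and then their longest common suffix. We are left with
three distinct words of equal length that lead from a vertex $x$ to one
column, and neither their first letters nor their last letters all agree.

One of the three words differs from both others in its last letter, and one
differs from both others in its first letter. If these are the same word, call
it $v$ and call the other two $u,w$. If not, call them $u$ and $w$
respectively, and call the third $v$. In both cases the word $uv^{-1}w$, read
from left to right, is reduced.

Let $u,v,w$ lead from $x$ to $x'+t_u$, $x'+t_v$, $x'+t_w$, where $t_u,t_v,t_w$
are multiples of $n_2$. Since shifts are automorphisms, both $uv^{-1}w$ and
$wv^{-1}u$ lead from $x$ to $x'+t_u-t_v+t_w$. These are different walks of the
same length, at most $3L$, with the same ends. In a forest, a reduced walk is
the unique shortest walk between its ends. The union of our two walks
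therefore contains a cycle, and it has at most $6L$ edges.
\end{proof}

\begin{theorem}\label{th:upper}
If $n_1>12p$, then every $(n_1,n_2)$-quasi-cyclic interleaver gives a turbo
code with
$$D\leq6(p+2)\log_2(4n_2).$$
\end{theorem}

\begin{proof}
Take the cycle of Lemma~\ref{lem:three}, of length $\ell$, with $\ell_c$ edges
of colour $c$. It uses both colours, because a cycle of one colour has length
at least $N/p>12n_2\geq6\log_2(4n_2)$. Let $\s$ be the indicator of the
vertices at which it changes colour. Then $\s$ is nonzero and has weight at
most $\ell$.

For each $c$, the sequence $\s$ is the sum modulo $2$ of the pairs of
endpoints of the edges of colour $c$ on the cycle. Thus $\s^{\pi_c}$ is a sum
of $\ell_c$ inputs made of two $1$'s at distance $p$. By linearity, it is the
input of a closed trellis path with at most $(p+1)\ell_c$ nonzero check bits.
This gives a nonzero turbo codeword of weight at most $\ell+(p+1)\ell$.
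\end{proof}

Now fix any $0<C<\lambda/2$ and take $n_2=\lfloor\log_3n_1\rfloor+1$. The
hypothesis of the Claim is satisfied. Yet by Theorem~\ref{th:upper}, the event
$D\geq C\log_3n_1$ has probability $0$ for all large $n_1$. The same happens
whenever $n_2=n_1^{o(1)}$.

More precisely, for $n_1>12p$ this event requires
$n_2\geq\frac14\,n_1^{C/(10(p+2))}$, while it has probability tending to $1$
when $n_2\geq n_1^\beta$ with $\beta>C/\lambda$. The period needed for
distance $C\log_3n_1$ is therefore a power of $n_1$, with an exponent between
two constant multiples of $C$. We have not determined its exact value.

\begin{thebibliography}{99}

\bibitem{BMS} L. Bazzi, M. Mahdian and D. A. Spielman,
``The minimum distance of turbo-like codes,''
{\em IEEE Trans. Inform. Theory}, vol. 55, no. 1, 2009.

\bibitem{BZ} J. J. Boutros and G. Z\'emor,
``On quasi-cyclic interleavers for parallel turbo codes,''
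arXiv:cs/0502055, 2005. Journal version in
{\em IEEE Trans. Inform. Theory}, vol. 52, no. 4, 2006.

\bibitem{Breiling} M. Breiling,
``A logarithmic upper bound on the minimum distance of turbo codes,''
{\em IEEE Trans. Inform. Theory}, vol. 50, no. 8, 2004.

\bibitem{BS} A. Broder and E. Shamir,
``On the second eigenvalue of random regular graphs,''
in {\em Proc. 28th IEEE Symp. on Foundations of Computer Science}, 1987.

\bibitem{Fossorier} M. P. C. Fossorier,
``Quasi-cyclic low-density parity-check codes from circulant permutation
matrices,'' {\em IEEE Trans. Inform. Theory}, vol. 50, no. 8, 2004.

\bibitem{FIS} J. Friedman, A. Izsak and L. Silberman,
``Abelian girth and girth,'' arXiv:1511.03678, 2015.

\bibitem{KU} N. Kahale and R. Urbanke,
``On the minimum distance of parallel and serially concatenated codes,''
in {\em Proc. IEEE Int. Symp. Information Theory}, 1998.

\bibitem{PHNS} H. Park, S. Hong, J.-S. No and D.-J. Shin,
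``Design of multiple-edge protographs for QC LDPC codes avoiding short
inevitable cycles,'' arXiv:1210.3906, 2012.

\bibitem{Rosnes} E. Rosnes,
``Further results on quadratic permutation polynomial-based interleavers for
turbo codes,'' arXiv:1102.5275, 2011.

\bibitem{Tanner} R. M. Tanner,
``Toward an algebraic theory for turbo codes,''
in {\em Proc. 2nd Int. Symp. on Turbo Codes and Related Topics}, Brest, 2000.

\bibitem{TLZ} D. V. Truhachev, M. Lentmaier and K. Sh. Zigangirov,
``Some results concerning the design and decoding of turbo-codes,''
{\em Problems Inform. Transmission}, vol. 37, no. 3, pp. 190--205, 2001.

\bibitem{Vontobel} P. O. Vontobel,
``On the construction of turbo code interleavers based on graphs with large
girth,'' in {\em Proc. IEEE Int. Conf. on Communications}, pp. 1408--1412,
2002.

\end{thebibliography}
\end{document}
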